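\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\pow}{\mathsf{P}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Efin}{\exists^{\mathrm{fin}}}
\newcommand{\Epos}{\exists^{+}}
\newcommand{\Aone}{\forall^{=1}}
\newcommand{\Ecat}{\exists^{*}}
\newcommand{\Acat}{\forall^{*}}
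\newcommand{\cov}{\vartriangleright}
\newcommand{\eps}{\varepsilon}

\title{On the Computability of Measures of Sets of Infinite Trees
Defined with Measure and Category Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niwiński, Parys, and Skrzypczak proved that the probability that a random infinite tree satisfies a formula of monadic second-order logic is a computable algebraic number.
We extend their theorem to formulae with the quantifiers ``for almost all sets'', in the sense of both measure and Baire category, nested to any depth.
The only restriction is that the parameters of a measure quantifier must be random sets, finite sets, or nodes.
Every quantifier prefix that does not ensure this restriction leads to an undecidable problem.
On the way we show that the category quantifier can be effectively eliminated over the binary tree, which answers a question of Mio, Skrzypczak, and Michalewski.
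\end{abstract}

\section{Introduction}

By Rabin's theorem~\cite{Rab69}, one can decide whether a formula of monadic second-order logic (MSO) holds in some labelling of the infinite binary tree.
Niwiński, Parys, and Skrzypczak~\cite{NPS23} established its probabilistic counterpart: if the labels are drawn independently and uniformly, then the probability that the formula holds is algebraic and can be computed.
Earlier algorithms covered deterministic automata~\cite{CDK12}, game automata~\cite{MM15b}, safety automata~\cite{PS20}, and weak MSO~\cite{NPS20}.

In these results probability enters once, outside the formula.
Many questions about random trees use it several times.
One first draws an environment $X$, then runs a random experiment $Y$ in it, and asks how likely the environment is to be one in which the experiment succeeds almost surely.
A language for such statements was studied by Mio, Skrzypczak, and Michalewski~\cite{MSM18}.
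It adds to MSO the \emph{measure quantifier} $\Aone Y$ (for all sets $Y$ outside a null family) and the \emph{category quantifier} $\Acat Y$ (for all sets $Y$ outside a meagre family).
We write $\Epos$ and $\Ecat$ for their duals.
We also keep the quantifiers over finite sets, which subsume those over nodes, separate from the \emph{ordinary} set quantifiers $\exists,\forall$.

\begin{problem}\label{problem}
Compute the probability that a random tree satisfies a given formula of MSO with measure and category quantifiers.
\end{problem}

Some restriction is needed, because MSO with the measure quantifier is undecidable already over $\omega$-words~\cite{MSM18}.
Over trees this holds even if the quantifier ranges only over branches~\cite{BKS19}.
The status of the category quantifier has been less clear.
Its elimination was announced by Michalewski and Mio~\cite{MM15a}, but the argument for trees had a gap.
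The later paper~\cite{MSM18} proves elimination over $\omega$-words and for tree languages given by game automata, and leaves the general case open.
We are not aware of a subsequent solution.

Call a formula \emph{admissible} if no variable bound by an ordinary or a category quantifier occurs free in a subformula that begins with a measure quantifier.
Every MSO formula is admissible.
So is every formula of MSO with the category quantifier, and every formula of weak MSO with the measure quantifier.
Our main result solves Problem~\ref{problem} for all admissible formulae.

\begin{theorem}\label{thm:main}
The set of trees defined by an admissible formula is measurable.
Its coin-flipping measure is an algebraic number, which can be computed from the formula.
\end{theorem}

The theorem of~\cite{NPS23} is the case where neither of the new quantifiers occurs.
The extension is proper, since admissible formulae define non-regular sets (Remark~\ref{rem:nonregular}).
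Even one measure quantifier requires a new argument.
If $\xi(X)$ is the probability over $Y$ of an MSO formula $\varphi(X,Y)$, then~\cite{NPS23} computes all moments of $\xi$, but the measure of $\Aone Y.\,\varphi$ is the limit of these moments.

As in~\cite{NPS23}, the result carries over to trees generated by finite-state branching processes with rational probabilities.

\begin{corollary}\label{cor:branching}
Given a stochastic branching process and an admissible sentence, one can compute the probability that the generated tree satisfies the sentence, and this probability is algebraic.
\end{corollary}

For the category quantifier we prove an exact statement, valid for all values of the parameters.
It settles the question left open in~\cite{MSM18}.

\begin{theorem}\label{thm:category}
Over the infinite binary tree, every formula of MSO with the category quantifier can be effectively translated into an equivalent MSO formula.
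In particular, this logic is decidable, and one can decide whether a regular tree language is comeagre.
\end{theorem}

The restriction in Theorem~\ref{thm:main} is optimal in terms of quantifier prefixes.

\begin{theorem}\label{thm:prefixes}
Fix a finite sequence of ordinary, finite-set, category, and measure quantifiers, and consider the formulae that consist of this prefix followed by an MSO formula.
If no ordinary or category quantifier precedes a measure quantifier in the prefix, then the measures of these formulae are computable.
Otherwise it is undecidable even to distinguish measure $0$ from measure $1$.
\end{theorem}

Two difficulties have to be overcome.
A measure quantifier leads out of the regular languages, so an induction on formulae cannot carry an automaton.
We carry instead a bottom-up rule satisfied by the defined set, together with a probability distribution that singles out this set among all solutions of the rule.
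A category quantifier may have an arbitrary tree as a parameter, so different nodes no longer behave alike.
In both cases we evaluate nested fixed points by comparing all solutions of a local equation.
The comparison is expressible in first-order logic over the reals for measure, and in MSO for category.
It also gives a short proof of the theorem of~\cite{NPS23} that does not use the unary $\mu$-calculus.

Several ingredients come from earlier work.
The rules $\Delta^k$ below adapt the function $\Delta$ of~\cite{NPS23}.
The random trees attached to stationary distributions are the recursive tree processes of Aldous and Bandyopadhyay~\cite{AB05}.
Johnson, Podder, and Skerman~\cite{JPS20} studied these processes for tree automata, and showed that a measurable solution of a rule is determined almost surely by its distribution.

\section{Basic concepts}

\subsection*{Trees and automata}

We write $\Tr_\Sigma$ for the set of \emph{trees} $t\colon\{\dL,\dR\}^*\to\Sigma$ over a finite non-empty alphabet $\Sigma$.
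The root is $\eps$, and the \emph{depth} of a node is its length.
The subtree of $t$ at $v$ is denoted $t.v$.
Trees $t\in\Tr_\Sigma$ and $s\in\Tr_\Gamma$ combine into a tree $t\otimes s$ over $\Sigma\times\Gamma$.

An \emph{automaton} is a nondeterministic parity tree automaton $\CA=\langle\Sigma,Q,q_I,\gamma,\Omega\rangle$, with transitions $\gamma\subseteq Q\times\Sigma\times Q\times Q$ and priorities $\Omega\colon Q\to\{0,\dots,d-1\}$, where $d\geq2$ is even.
A run accepts if on every branch the greatest priority seen infinitely often is even.
By $\tau_\CA(t)$ we denote the set of states from which $\CA$ has an accepting run on $t$.
Sets of the form $\{t\mid q_I\in\tau_\CA(t)\}$ are \emph{regular}.
They are effectively the same as the MSO-definable sets~\cite{Rab69,Tho96}.

\subsection*{Fixed points}

For $a\in\Sigma$ and $K,K'\subseteq Q$, let $\delta_a(K,K')$ be the set of states $q$ having a transition $(q,a,p,p')$ with $p\in K$ and $p'\in K'$.
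Fix $t\in\Tr_\Sigma$.
Trees over $\pow(Q)$ form a complete lattice under pointwise inclusion.
On this lattice define monotone functions $\psi_{-1},\dots,\psi_{d-1}$, which depend on $t$, by
\[
\psi_{-1}(x_0,\dots,x_{d-1})(v)=\delta_{t(v)}\big(K(v\dL),K(v\dR)\big),
\quad\text{where } K(w)=\{q\mid q\in x_{\Omega(q)}(w)\},
\]
and
\[
\psi_k(x_{k+1},\dots,x_{d-1})=
\begin{cases}
\nu x_k.\,\psi_{k-1}(x_k,\dots,x_{d-1})&\text{for even }k,\\
\mu x_k.\,\psi_{k-1}(x_k,\dots,x_{d-1})&\text{for odd }k.
\end{cases}
\]
Here $\mu$ and $\nu$ denote least and greatest fixed points.
The last function has no arguments, and describes acceptance.

\begin{fact}[{\cite{AN01}; see also \cite[Proposition~4.2]{NPS23}}]\label{fact:fix}
We have $\psi_{d-1}(v)=\tau_\CA(t.v)$ for every node $v$.
\end{fact}

Passing to the subtree at a node commutes with $\psi_{-1}$ and with unions and intersections.
By transfinite induction on approximations of fixed points, it commutes with every $\psi_k$.
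The graph of each $\psi_k$ is MSO-definable, uniformly in $t$.

\subsection*{Measure and category}

The space $\Tr_\Sigma$ carries the product topology and the \emph{coin-flipping measure} $\prob$, which is the completed product of uniform distributions.
A set or map is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure.
Such maps are closed under composition.

A subset of a Polish space is \emph{meagre} if it is a countable union of nowhere dense sets, and \emph{comeagre} if its complement is meagre.
It has the \emph{Baire property} if it differs from an open set by a meagre set.
A map is \emph{Baire measurable} if preimages of open sets have this property.
We use the following standard facts~\cite[Section~8]{Kec95}.
\begin{itemize}
\item A non-empty open set is not meagre, and a dense $G_\delta$ set is comeagre.
\item A non-meagre set with the Baire property is comeagre in some non-empty open set.
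\item A product of two sets is meagre if and only if one of the factors is meagre.
\item A Baire measurable map between Polish spaces has a continuous restriction to some dense $G_\delta$ set.
\end{itemize}

\subsection*{Logic}

All variables range over sets of nodes, so a valuation of $m$ variables is a tree over $\{0,1\}^m$.
Formulae are built from the atomic formulae of MSO by $\neg$, $\wedge$, and the quantifiers $\exists$, $\Efin$, $\Ecat$, $\Epos$.
The formulae $\Efin Y.\,\varphi$, $\Ecat Y.\,\varphi$, and $\Epos Y.\,\varphi$ say that the family of sets $Y$ satisfying $\varphi$ contains a finite set, is not meagre, and is not null, respectively.
Finiteness is MSO-definable in the binary tree, so $\Efin$ matters only for the definition of admissibility.

A set of real vectors is \emph{definable} if it is given by a first-order formula over $\langle\mathbb R,0,1,+,\cdot,\leq\rangle$.
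By Tarski's theorem~\cite{Tar51}, if a formula defines a single vector, then its coordinates are algebraic and can be computed from the formula.

\begin{remark}\label{rem:nonregular}\upshape
A set $Y$ determines a branch, which turns left exactly at the nodes of $Y$.
Hence ``almost every branch meets $X$'' is an admissible formula.
It is not equivalent to an MSO formula, by a known argument (cf.~\cite{CHS14,MSM18}).
Consider the sets $X$ that violate it although every node has a descendant in $X$.
One such set is $\{v_n\dL^{n+2}\mid n\geq0\}$, where $v_0,v_1,\dots$ lists all nodes.
No such set has only finitely many distinct subtrees, because then every node would have a descendant in $X$ within a bounded distance.
But every non-empty regular language contains a tree with finitely many distinct subtrees~\cite{Tho96}.
\end{remark}

\section{Fixed-point approach}\label{sec:towers}

This section contains the part of the argument that is common to measure and category.

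\subsection{Rules and sound trees}

A \emph{rule} over $\Sigma$ is a finite set $T$ of \emph{colours} with functions $\Delta_a\colon T\times T\to T$ for $a\in\Sigma$.
A tree $t\otimes c$ over $\Sigma\times T$ is \emph{consistent} if $c(v)=\Delta_{t(v)}(c(v\dL),c(v\dR))$ for all $v$.

Fix a rule $(T,\Delta)$ over $\Sigma$ and an automaton $\CA$ over $\Sigma\times T$.
For $0\leq k\leq d$, let $T_k=T\times\pow(Q)^{d-k}$.
We write its elements as $(r,R)$ with $R=(R_k,\dots,R_{d-1})$.
Define a rule $\Delta^k$ on $T_k$ by $\Delta^k_a((r,R),(r',R'))=(r'',R'')$, where
\[
r''=\Delta_a(r,r'),\qquad
R''_j=\delta_{(a,r'')}\big(K_j(R),K_j(R')\big),\qquad
K_j(R)=\{q\mid q\in R_{\max(j,\Omega(q))}\}.
\]
Let $Z_k$ be the set of consistent trees for $\Delta^k$.
Its elements are the tuples $z=(t,c,x_k,\dots,x_{d-1})$ such that $t\otimes c$ is consistent and
\begin{equation}\label{eq:consistent}
x_j=\psi_{-1}(x_j,\dots,x_j,x_{j+1},\dots,x_{d-1})\qquad\text{for }k\leq j<d.
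\end{equation}
Here and below, the functions $\psi_i$ are taken for the tree $t\otimes c$.
For $k<d$, we call $z\in Z_k$ \emph{sound} if
\[
x_k=\psi_{k-1}(x_k,\dots,x_{d-1}).
\]
By~\eqref{eq:consistent}, all elements of $Z_0$ are sound.

Let $1\leq k\leq d$.
Erasing $x_{k-1}$ gives a map $\pi\colon Z_{k-1}\to Z_k$.
We write $\pi$ also for the corresponding map on colours.
In the other direction, for $z\in Z_k$ let $e(z)$ be obtained by adding the component $x_{k-1}=\psi_{k-1}(x_k,\dots,x_{d-1})$.
Thus $\pi(e(z))=z$, and $e$ commutes with passing to subtrees.
Finally, let $\sqsubseteq_j$ mean $\subseteq$ for even $j$ and $\supseteq$ for odd $j$.

\begin{lemma}\label{lem:extension}
Let $1\leq k\leq d$.
For every $z\in Z_k$, the tree $e(z)$ belongs to $Z_{k-1}$ and is sound.
Every sound tree in $Z_{k-1}$ satisfies $x_{k-1}\sqsubseteq_{k-1}\psi_{k-1}(x_k,\dots,x_{d-1})$.
\end{lemma}

\begin{proof}
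Soundness in $Z_{k-1}$ says that $x_{k-1}$ is a fixed point of $\psi_{k-2}(\,\cdot\,,x_k,\dots,x_{d-1})$.
By definition, $y=\psi_{k-1}(x_k,\dots,x_{d-1})$ is the $\sqsubseteq_{k-1}$-greatest such fixed point.
It remains to check that $e(z)$ is consistent.
If $y=\psi_i(y,\dots,y,x_k,\dots,x_{d-1})$ with $i\geq0$, then unfolding the fixed point $\psi_i$ gives the same equation for $\psi_{i-1}$, with one more argument $y$.
Descending to $i=-1$ gives~\eqref{eq:consistent} for $j=k-1$.
\end{proof}

\subsection{Towers}

We want to recognise when a typical tree is sound.
The next definition lists what we need to know about the word ``typical''.

\begin{definition}\label{def:tower}
A \emph{tower} consists of sets $\FS_0,\dots,\FS_d$, a filter on $Z_k$ for each $S\in\FS_k$, and relations $S'\cov S$ between $S'\in\FS_{k-1}$ and $S\in\FS_k$.
We write $S\models P$ if the set $P$ belongs to the filter of $S$.
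For $1\leq k\leq d$ and $S\in\FS_k$ we require the following.
\begin{itemize}
\item[\upshape(T1)] If $S'\cov S$ and $P\subseteq Z_k$ is regular, then $S\models P$ if and only if $S'\models\pi^{-1}(P)$.
\item[\upshape(T2)] There is $S^+\cov S$ such that, for all regular $P\subseteq Z_{k-1}$, we have $S^+\models P$ if and only if $S\models e^{-1}(P)$.
\end{itemize}
For $k<d$, an element of $\FS_k$ is \emph{sound} if its filter contains the set of sound trees.
\end{definition}

All elements of $\FS_0$ are sound.
By (T2) and Lemma~\ref{lem:extension}, so is every $S^+$.
At higher levels, soundness reduces to conditions on single colours.

\begin{proposition}\label{prop:tower}
Let $1\leq k<d$.
An element $S\in\FS_k$ is sound if and only if
\begin{itemize}
\item[\upshape(a)] some sound $S'\cov S$ satisfies $S'\models x_{k-1}=x_k$, and
\item[\upshape(b)] every sound $S'\cov S$ satisfies $S'\models x_{k-1}\sqsubseteq_{k-1}x_k$.
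\end{itemize}
\end{proposition}

\begin{proof}
Write $y$ for $\psi_{k-1}(x_k,\dots,x_{d-1})$ and $\sqsubseteq$ for $\sqsubseteq_{k-1}$.
All properties used below are MSO-definable, hence regular.
By Lemma~\ref{lem:extension},
\begin{equation}\label{eq:below}
S'\models x_{k-1}\sqsubseteq y\qquad\text{for every sound }S'\in\FS_{k-1}.
\end{equation}

Suppose that $S$ is sound, that is, $S\models y=x_k$.
By (T2), $S^+$ witnesses (a).
By (T1), every $S'\cov S$ satisfies $S'\models y=x_k$, which together with~\eqref{eq:below} gives (b).

Conversely, assume (a) and (b).
Condition (b) for $S^+$ gives $S\models y\sqsubseteq x_k$, by (T2).
For the element $S'$ from (a), \eqref{eq:below} gives $S'\models x_k\sqsubseteq y$.
This property does not mention $x_{k-1}$, so $S\models x_k\sqsubseteq y$ by (T1).
Hence $S\models y=x_k$.
\end{proof}

At the top level, Fact~\ref{fact:fix}, Lemma~\ref{lem:extension}, and (T2) give the following, because $d-1$ is odd.

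\begin{corollary}\label{cor:top}
Let $S\in\FS_d$.
Every sound $S'\cov S$ satisfies $S'\models x_{d-1}(\eps)\supseteq\tau_\CA(t\otimes c)$, and $S^+\models x_{d-1}(\eps)=\tau_\CA(t\otimes c)$.
\qed
\end{corollary}

\subsection*{Overview of the proof}

Section~\ref{sec:measurability} checks that $e$ is measurable in both senses.
In Section~\ref{sec:distributions} we build a tower of probability distributions and use it to run automata on top of non-regular sets.
The same section treats the measure quantifier.
In Section~\ref{sec:category} we build a tower whose elements are themselves trees, and obtain Theorem~\ref{thm:category}.
Section~\ref{sec:formulae} combines these results into Theorem~\ref{thm:main}.
Theorem~\ref{thm:prefixes} and Corollary~\ref{cor:branching} are proved in Sections~\ref{sec:undecidable} and~\ref{sec:branching}.

\section{Measurability}\label{sec:measurability}

The following argument goes back to Lusin and Sierpiński.
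Versions of it for tree automata appear in~\cite{GMMS17} and~\cite[Section~10]{NPS23}.

Let $Z$ be a Polish space.
In the next lemma, \emph{measurable} and \emph{negligible} refer either to a completed Borel probability measure on $Z$, or to the Baire property and meagre sets.
In both cases, a family of pairwise disjoint measurable sets has only countably many non-negligible members.

\begin{lemma}\label{lem:measurable}
If the input tree and the arguments of $\psi_k$ are measurable functions of $z\in Z$, then so is the value of $\psi_k$.
\end{lemma}

\begin{proof}
This is clear for $k=-1$.
Let $k\geq0$ be odd; the even case is dual.
For a countable ordinal $\zeta$, let $g_\zeta(z)$ be the $\zeta$-th approximation of the least fixed point defining $\psi_k$.
Each $g_\zeta$ is measurable, by the induction hypothesis at successor stages and by taking countable unions at limit stages.

For a fixed state $q$ and node $v$, the sets
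\[
E^\zeta_{q,v}=\{z\mid q\in g_{\zeta+1}(z)(v)\setminus g_\zeta(z)(v)\}
\]
are pairwise disjoint, so only countably many of them are non-negligible.
There are countably many pairs $(q,v)$.
Hence for some countable $\zeta$ all the sets $E^\zeta_{q,v}$ are negligible.
Outside their union, $g_\zeta(z)$ is already the least fixed point.
The value of $\psi_k$ thus agrees with a measurable function outside a negligible set.
\end{proof}

Together with Fact~\ref{fact:fix}, this gives the following.

\begin{corollary}\label{cor:measurable}
Regular sets and the maps $e$ and $\tau_\CA$ are universally measurable.
Relative to any closed set of trees, regular sets have the Baire property and these maps are Baire measurable.
\qed
\end{corollary}

\section{Distributions}\label{sec:distributions}

\subsection{Stationary distributions}

A distribution $\alpha$ on $T$ is \emph{stationary} for a rule $(T,\Delta)$ over $\Sigma$ if, for all $r\in T$,
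\begin{equation}\label{eq:stationary}
\alpha(r)=\sum_{a\in\Sigma}\frac1{|\Sigma|}\sum_{\Delta_a(r',r'')=r}\alpha(r')\,\alpha(r'').
\end{equation}
Such a distribution determines a random consistent tree~\cite{AB05}.
Its colours need not be determined by its letters.

\begin{lemma}\label{lem:process}
For every stationary $\alpha$ there is a unique Borel probability measure $\prob_\alpha$ on consistent trees with the following property: for each $n$, the letters at depths less than $n$ and the colours at depth $n$ are mutually independent, the letters are uniform, and the colours have distribution $\alpha$.
Moreover, these letters and the subtrees at depth $n$ are mutually independent, and each subtree has distribution $\prob_\alpha$.
\end{lemma}

\begin{proof}
Draw letters and colours as described, and compute the colours at smaller depths by the rule.
Call the resulting distribution $m_n$.
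Under $m_{n+1}$, the colours at depth $n$ are computed from disjoint groups of independent variables, which do not include the letters at depths less than $n$.
They have distribution $\alpha$ by~\eqref{eq:stationary}.
So $m_{n+1}$ extends $m_n$, and Kolmogorov's extension theorem gives a unique $\prob_\alpha$.
The last assertion holds under every $m_{n'}$ with $n'\geq n$ for the subtrees truncated at depth $n'$, hence it holds under $\prob_\alpha$.
\end{proof}

We write $\prob_\alpha$ also for the completion of this measure.

\begin{lemma}\label{lem:image}
Let $\alpha$ be stationary for $(T,\Delta)$, and let $(T',\Delta')$ be another rule over $\Sigma$.
Let $h$ be a universally measurable map from consistent trees $z=t\otimes c$ to $T'$ such that $h(z)=\Delta'_{t(\eps)}(h(z.\dL),h(z.\dR))$.
Then the distribution $\beta$ of $h$ under $\prob_\alpha$ is stationary for $\Delta'$, and the map $z\mapsto t\otimes(h(z.v))_v$ sends $\prob_\alpha$ to $\prob_\beta$.
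\end{lemma}

\begin{proof}
By the last assertion of Lemma~\ref{lem:process}, the letters at depths less than $n$ and the values $h(z.v)$ at depth $n$ are mutually independent, and these values have distribution $\beta$.
For $n=1$ this gives stationarity.
The uniqueness in Lemma~\ref{lem:process} gives the rest.
\end{proof}

Return to the setting of Section~\ref{sec:towers}.
Let $\FS_k$ be the set of stationary distributions for $\Delta^k$.
Put $\alpha\models P$ if $\prob_\alpha(P)=1$, and $\beta\cov\alpha$ if $\alpha$ is the image of $\beta$ under $\pi$.

\begin{lemma}\label{lem:measure-tower}
These data form a tower.
The set of sound distributions at each level is effectively definable.
\end{lemma}

\begin{proof}
For (T1), apply Lemma~\ref{lem:image} with $h(z)$ the root colour of $\pi(z)$.
For (T2), apply it with $h(z)$ the root colour of $e(z)$.
The assumptions hold by Lemma~\ref{lem:extension} and Corollary~\ref{cor:measurable}.

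Stationarity and $\cov$ are given by polynomial equations.
Under $\prob_\beta$ the colour of every node has distribution $\beta$.
Hence $\beta\models x_{k-1}\sqsubseteq_{k-1}x_k$ holds exactly when $\beta$ vanishes on all colours that violate $R_{k-1}\sqsubseteq_{k-1}R_k$, and likewise for equality.
Proposition~\ref{prop:tower} therefore defines soundness by induction on $k$.
\end{proof}

\subsection{Colourings}

The following objects replace automata in our induction on formulae.

\begin{definition}
A \emph{colouring} over $\Sigma$ is a universally measurable map $\tau\colon\Tr_\Sigma\to T$, together with a rule $(T,\Delta)$, such that
\[
\tau(t)=\Delta_{t(\eps)}\big(\tau(t.\dL),\tau(t.\dR)\big)\qquad\text{for all }t.
\]
We write $\bar\tau(t)$ for the tree $v\mapsto\tau(t.v)$.
A \emph{presentation} of $\tau$ consists of the rule and of a formula defining the distribution of $\tau$ under $\prob$.
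\end{definition}

A presentation determines the colouring almost surely, in the following sense (cf.~\cite{JPS20}).

\begin{lemma}\label{lem:unique}
The distribution $\alpha$ of a colouring $\tau$ is stationary, and $c=\bar\tau(t)$ holds for $\prob_\alpha$-almost all $t\otimes c$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:image} to the rule with one colour and to $h=\tau$.
It shows that $\prob_\alpha$ is the image of $\prob$ under $t\mapsto t\otimes\bar\tau(t)$.
The graph of $\bar\tau$ is universally measurable, so it has measure $1$ under this image.
\end{proof}

\begin{lemma}\label{lem:pair}
From presentations of colourings $\tau_1,\tau_2$ over $\Sigma$ one can compute a presentation of $t\mapsto(\tau_1(t),\tau_2(t))$.
\end{lemma}

\begin{proof}
Take the product rule.
The required distribution is stationary, and its marginals are the distributions $\alpha_1,\alpha_2$ of $\tau_1,\tau_2$.
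Let $\beta$ be any distribution with these properties.
By Lemma~\ref{lem:image}, the two projections of $\prob_\beta$ are $\prob_{\alpha_1}$ and $\prob_{\alpha_2}$.
By Lemma~\ref{lem:unique}, the root colour equals $(\tau_1(t),\tau_2(t))$ almost surely.
So $\beta$ is the required distribution, and these properties define it.
\end{proof}

\begin{proposition}\label{prop:run}
From a presentation of a colouring $\tau\colon\Tr_\Sigma\to T$ and an automaton $\CA$ over $\Sigma\times T$ one can compute a presentation of the colouring
\[
\tau'(t)=\big(\tau(t),\tau_\CA(t\otimes\bar\tau(t))\big).
\]
\end{proposition}

\begin{proof}
The map $\tau'$ is universally measurable and obeys the rule $\Delta^{d-1}$.
Let $\alpha\in\FS_d$ be the distribution of $\tau$, and let $\beta\cov\alpha$ be sound.
By Lemmata~\ref{lem:image} and~\ref{lem:unique}, we have $c=\bar\tau(t)$ almost surely under $\prob_\beta$.
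Corollary~\ref{cor:top} then gives
\[
x_{d-1}(\eps)\supseteq\tau_\CA(t\otimes\bar\tau(t))\qquad\prob_\beta\text{-almost surely,}
\]
with equality when $\beta=\alpha^+$.
Thus $\alpha^+$ minimises the expected cardinality of $R_{d-1}$ among the sound $\beta\cov\alpha$.
For any minimiser the displayed inclusion is almost surely an equality, so the minimiser is the distribution of $\tau'$.
This description is first-order by Lemma~\ref{lem:measure-tower}.
\end{proof}

For a one-element set $T$, this proposition and Tarski's theorem give the main theorem of~\cite{NPS23}.

\subsection{The measure quantifier}

Let $\tau\colon\Tr_{\Sigma\times\Gamma}\to T$ be a colouring.
Its \emph{support} is the map $\sigma\colon\Tr_\Sigma\to\pow(T)$ given by
\[
\sigma(t)=\big\{r\in T\mid \prob(\{s\in\Tr_\Gamma\mid\tau(t\otimes s)=r\})>0\big\}.
\]
The sets of trees $s$ in this formula are measurable for every $t$.
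Fubini's theorem, applied to the completed product of any Borel probability measure with $\prob$, shows that $\sigma$ is universally measurable.
Since $s(\eps)$, $s.\dL$, and $s.\dR$ are independent, $\sigma$ is a colouring with the rule
\begin{equation}\label{eq:support}
\widehat\Delta_a(C,C')=\{\Delta_{(a,b)}(r,r')\mid b\in\Gamma,\ r\in C,\ r'\in C'\}.
\end{equation}

\begin{proposition}\label{prop:support}
From a presentation of $\tau$ one can compute a presentation of its support.
\end{proposition}

\begin{proof}
Let $\alpha$ be the distribution of $\tau$.
Consider the product of $\Delta$ and $\widehat\Delta$ as a rule over $\Sigma\times\Gamma$, with colours $T\times\pow(T)$.
Its second component ignores the letters from $\Gamma$.
Call a stationary distribution $\beta$ for this rule a \emph{candidate} if its first marginal is $\alpha$ and it is concentrated on pairs $(r,C)$ with $r\in C$.
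The set of candidates is definable.
For each $t$, we have $\tau(t\otimes s)\in\sigma(t)$ for almost all $s$.
Hence the distribution $\beta_0$ of $(\tau(t\otimes s),\sigma(t))$ is a candidate.

Let $\beta$ be any candidate.
Draw a tree according to $\prob_\beta$, and denote its letters by $t\otimes s$ and its root colour by $(r,C)$.
By Lemmata~\ref{lem:image} and~\ref{lem:unique}, $r=\tau(t\otimes s)$ almost surely.
Therefore
\begin{equation}\label{eq:member}
\tau(t\otimes s)\in C\qquad\text{almost surely.}
\end{equation}

We claim that $s$ is independent of the pair $(t,C)$.
Write $t_{<n}$ and $s_{<n}$ for the restrictions to depths less than $n$.
For every $n$, the set $C$ is computed by $\widehat\Delta$ from $t_{<n}$ and the colours at depth $n$.
By Lemma~\ref{lem:process}, $s_{<n}$ is thus independent of $(t_{<n},C)$.
Letting $n$ grow proves the claim.

We can now apply Fubini's theorem to~\eqref{eq:member}.
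For almost every pair $(t,C)$, almost every $s$ satisfies $\tau(t\otimes s)\in C$.
In other words, $\sigma(t)\subseteq C$ almost surely.
So the expected cardinality of $C$ under $\beta$ is at least that under $\beta_0$.
Equality forces $C=\sigma(t)$ almost surely, and then $\beta=\beta_0$.

Thus $\beta_0$ is the unique candidate minimising the expected cardinality of $C$.
It is definable, and its second marginal is the distribution of $\sigma$.
\end{proof}

\section{Category}\label{sec:category}

Let $\CA$ be an automaton over $\Sigma\times\Gamma$.
For $t\in\Tr_\Sigma$ put
\[
L_t=\{s\in\Tr_\Gamma\mid q_I\in\tau_\CA(t\otimes s)\}.
\]
We show that ``$L_t$ is comeagre'' is an MSO-definable property of $t$.
We use Section~\ref{sec:towers} with the alphabet $\Sigma\times\Gamma$ and a one-element set $T$.
Each $t$ gives its own tower, so fix $t$ for now.

\subsection{Fields}

A \emph{field} of level $k$ assigns to every node $v$ a non-empty set $S(v)\subseteq T_k$ such that
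\begin{equation}\label{eq:field}
S(v)=\big\{\Delta^k_{(t(v),b)}(r,r')\mid b\in\Gamma,\ r\in S(v\dL),\ r'\in S(v\dR)\big\}.
\end{equation}
Let $[S,v]$ be the set of trees in $Z_k$ whose $\Sigma$-component is $t.v$ and whose colour at each node $w$ lies in $S(vw)$.
This is a compact space.
Let $[S,v,r]$ be its clopen subset of trees with root colour $r$, and put $[S]=[S,\eps]$.

The inclusion $\subseteq$ in~\eqref{eq:field} lets us build trees from the root downwards.
It shows that $[S,v,r]\neq\emptyset$ for all $r\in S(v)$.
The inclusion $\supseteq$ shows that, for every $n$, splitting a tree into its $\Gamma$-letters at depths less than $n$ and its subtrees at depth $n$ is a homeomorphism
\begin{equation}\label{eq:product}
[S,v]\;\cong\;\Gamma^{2^n-1}\times\prod_{|w|=n}[S,vw].
\end{equation}
A \emph{cylinder} of $[S]$ is a set that, for some $n$, has the form
\[
\{\bar b\}\times\prod_{|w|=n}[S,w,r_w]\qquad\text{with }\bar b\in\Gamma^{2^n-1}\text{ and }r_w\in S(w).
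\]
Cylinders are non-empty and form a basis of $[S]$.

Let $\FS_k$ be the set of fields of level $k$.
Put $S\models P$ if $P\cap[S]$ is comeagre in $[S]$.
A continuous map need not respect category, so the relation $\cov$ needs a condition that had no counterpart for distributions.
For $S'\in\FS_{k-1}$ and $S\in\FS_k$, put $S'\cov S$ if, for every node $v$,
\begin{itemize}
\item[(C1)] $\pi(S'(v))=S(v)$, and
\item[(C2)] for every $r\in S'(v)$, the set $\pi([S',v,r])$ has non-empty interior in $[S,v]$.
\end{itemize}

\begin{lemma}\label{lem:T1}
Fields satisfy {\upshape(T1)}.
\end{lemma}

\begin{proof}
Let $S'\cov S$.
By (C1), $\pi$ maps $[S']$ continuously into $[S]$, and every cylinder of $[S]$ has a non-empty preimage.
By (C2) and~\eqref{eq:product}, the image of every cylinder of $[S']$ has non-empty interior.
Hence the preimage of a closed nowhere dense set is closed and contains no cylinder.
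It follows that preimages of meagre sets are meagre, which gives one implication.

For the other, suppose that a regular set $P$ is not comeagre in $[S]$.
By Corollary~\ref{cor:measurable}, $P\cap U$ is meagre for some cylinder $U$.
Then $\pi^{-1}(P)$ is meagre in the non-empty open set $\pi^{-1}(U)\cap[S']$, so it is not comeagre in $[S']$.
\end{proof}

\begin{lemma}\label{lem:T2}
Fields satisfy {\upshape(T2)}.
\end{lemma}

\begin{proof}
Let $S\in\FS_k$.
For a node $v$ and $r\in T_{k-1}$, let $A_{v,r}$ be the set of $z\in[S,v]$ such that $e(z)$ has root colour $r$.
For fixed $v$ these sets form a finite partition of $[S,v]$, so the set
\[
S^+(v)=\{r\mid A_{v,r}\text{ is not meagre in }[S,v]\}
\]
is non-empty.

First we check that $S^+$ is a field.
The tree $e(z)$ is consistent, and $e$ commutes with passing to subtrees.
So under~\eqref{eq:product} with $n=1$, the set $A_{v,r}$ is the finite union of the products $\{b\}\times A_{v\dL,r'}\times A_{v\dR,r''}$ with $\Delta^{k-1}_{(t(v),b)}(r',r'')=r$.
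Such a product is non-meagre exactly when $r'\in S^+(v\dL)$ and $r''\in S^+(v\dR)$.
This proves~\eqref{eq:field} for $S^+$.

Next we check that $S^+\cov S$.
For $r_0\in T_k$, the sets $A_{v,r}$ with $\pi(r)=r_0$ partition the open set $[S,v,r_0]$, which is non-empty exactly when $r_0\in S(v)$.
This gives (C1).
Let
\[
G_v=\{z\in[S,v]\mid e(z)\in[S^+,v]\}.
\]
A tree $z\in[S,v]$ lies outside $G_v$ only if some subtree $z.w$ belongs to a meagre set $A_{vw,r}$.
By~\eqref{eq:product}, each of these countably many conditions defines a meagre subset of $[S,v]$.
So $G_v$ is comeagre.
For $r\in S^+(v)$, the compact set $\pi([S^+,v,r])$ contains the non-meagre set $A_{v,r}\cap G_v$.
It therefore has non-empty interior, which is (C2).

It remains to compare the two filters.
By Corollary~\ref{cor:measurable}, there is a dense $G_\delta$ subset $G$ of $[S]$, contained in $G_\eps$, such that the restriction of $e$ to $G$ is continuous.
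Then
\[
e(G)=\{z'\in[S^+]\mid\pi(z')\in G\text{ and }z'=e(\pi(z'))\}
\]
is relatively closed in the $G_\delta$ set $\pi^{-1}(G)\cap[S^+]$, so it is a $G_\delta$ subset of $[S^+]$.
It is also dense.
Indeed, take a cylinder $\{\bar b\}\times\prod_w[S^+,w,r_w]$.
The set $\{\bar b\}\times\prod_wA_{w,r_w}$ is non-meagre in $[S]$, so it contains some $z\in G$, and $e(z)$ lies in the cylinder.

We have shown that $z'=e(\pi(z'))$ for comeagre many $z'\in[S^+]$.
Hence $S^+\models P$ is equivalent to $S^+\models\pi^{-1}(e^{-1}(P))$.
If $P$ is regular then so is $e^{-1}(P)$, and by Lemma~\ref{lem:T1} the last condition is equivalent to $S\models e^{-1}(P)$.
\end{proof}

\subsection{Eliminating the quantifier}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
A field of level $k$ is a tree over the finite alphabet $\pow(T_k)$, so MSO can quantify over fields.
All formulae below have $t$ as a parameter, and depend only on $\CA$.

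Equation~\eqref{eq:field}, condition (C1), and membership in $[S,v]$ and $[S,v,r]$ are local conditions on labels, and are MSO-definable.
Condition (C2) is MSO-definable as well.
It says that there are $z\in[S,v]$ and a finite set $F$ of nodes such that every tree in $[S,v]$ agreeing with $z$ on $F$ equals $\pi(z')$ for some $z'\in[S',v,r]$.

Every colour in $S'(v)$ occurs at $v$ throughout some cylinder of $[S']$.
Consequently, $S'\models x_{k-1}\sqsubseteq_{k-1}x_k$ holds exactly when all colours in all sets $S'(v)$ satisfy $R_{k-1}\sqsubseteq_{k-1}R_k$, and likewise for equality.
By Lemmata~\ref{lem:T1} and~\ref{lem:T2}, fields form a tower.
Proposition~\ref{prop:tower} thus gives, by induction on $k$, an MSO formula saying that a field of level $k$ is sound.

There is just one field $S$ of level $d$, and $[S]$ is a copy of $\Tr_\Gamma$.
We claim that $L_t$ is comeagre if and only if
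\begin{equation}\label{eq:final}
\text{for every sound }S'\cov S,\text{ all colours in }S'(\eps)\text{ satisfy }q_I\in R_{d-1}.
\end{equation}
If $L_t$ is comeagre and $S'\cov S$ is sound, then $S'\models q_I\in\tau_\CA(t\otimes s)$ by (T1).
Corollary~\ref{cor:top} gives $S'\models q_I\in x_{d-1}(\eps)$, as required.
Conversely, \eqref{eq:final} for $S^+$ gives $S^+\models q_I\in\tau_\CA(t\otimes s)$ by the same corollary, and then $L_t$ is comeagre by (T1).

Condition~\eqref{eq:final} is an MSO formula computable from $\CA$.
This removes one category quantifier applied to an MSO formula.
Repeating the step from the innermost quantifier outwards removes all of them.
Decidability follows from Rabin's theorem.
\end{proof}

\section{Translating formulae}\label{sec:formulae}

Fix an admissible formula $\varphi$ whose bound variables are distinct from each other and from its free variables.
Call a variable \emph{random} if it is free in $\varphi$ or bound by $\Epos$, and \emph{finite} if it is bound by $\Efin$.
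We consider only valuations that give finite values to finite variables.

\begin{proposition}\label{prop:translation}
For every subformula $\chi$ of $\varphi$ one can compute a presentation of a colouring $\tau$ and an MSO formula $\chi'$ such that
\[
\chi(t,w)\iff\chi'(t,\bar\tau(t),w)
\]
for all valuations $t$ of the free random variables of $\chi$ and all valuations $w$ of its other free variables.
\end{proposition}

The equivalence has no exceptional null set, so it may be used under any quantifier.

\begin{proof}
We proceed by induction on $\chi$.
We may always add variables that $\tau$ ignores, as this does not change its distribution.

For atomic formulae take a colouring with one colour.
Negation keeps the colouring, and conjunction is handled by Lemma~\ref{lem:pair}.
The quantifiers $\exists$ and $\Efin$ bind a variable on which $\tau$ does not depend, so they can be applied directly to $\chi'$.
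The same holds for $\Ecat$, after which Theorem~\ref{thm:category} turns the result into an MSO formula.

Consider a subformula $\Epos Y.\,\chi$.
Write $s$ for the value of $Y$, and $t$ for the values of the other free random variables.
By admissibility, all the remaining free variables are finite.
Let $\tau$ and $\chi'$ be given by the induction hypothesis for $\chi$, and let $\CA$ be an automaton for $\chi'$.
For arbitrary $w$, put
\[
\rho(t\otimes w\otimes s)=\Big(\tau(t\otimes s),\ \tau_\CA\big(t\otimes s\otimes\bar\tau(t\otimes s)\otimes w\big)\Big).
\]
This is a colouring with a computable rule.
By~\eqref{eq:support}, so is its support $\sigma(t\otimes w)$, taken with respect to $s$.
When $w$ consists of finite sets, $\Epos Y.\,\chi$ holds exactly when $\sigma(t\otimes w)$ contains a pair $(r,R)$ with $q_I\in R$.

Let $w_0$ be the valuation in which all sets are empty, and let $\rho_0$ and $\sigma_0$ be obtained from $\rho$ and $\sigma$ by fixing $w=w_0$.
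Since $w_0$ is a constant tree, $\rho_0$ arises from $\tau$ as in Proposition~\ref{prop:run}.
Its support is $\sigma_0$.
Propositions~\ref{prop:run} and~\ref{prop:support} therefore give a presentation of $\sigma_0$.
We take $\sigma_0$ as the new colouring.

If $w$ consists of finite sets, then $w.v=w_0$ for all but finitely many $v$.
So $\bar\sigma(t\otimes w)$ differs from $\bar\sigma_0(t)$ at finitely many nodes.
It is the only tree of colours with this property that obeys the rule of $\sigma$ on $t\otimes w$, because the colours at any depth determine those above.
Hence $\bar\sigma(t\otimes w)$ is MSO-definable from $t$, $\bar\sigma_0(t)$, and $w$.
The new formula tests its root colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:translation} to $\varphi$ itself, and let $\CA$ be an automaton for the resulting MSO formula.
Then $\varphi$ defines the set of trees $t$ with $q_I\in\tau_\CA(t\otimes\bar\tau(t))$, which is universally measurable.
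Its measure is a sum of coordinates of the distribution defined in Proposition~\ref{prop:run}.
By Tarski's theorem, this number is algebraic and can be computed.
\end{proof}

\begin{remark}\upshape
Suppose that the $i$-th random variable contains each node with probability $p_i\in(0,1)$ instead of $\frac12$.
All letters keep positive probability, so the rules and the MSO formulae above do not change.
The only change is that $1/|\Sigma|$ in~\eqref{eq:stationary} becomes a polynomial in the $p_i$.
Thus the measure of an admissible formula is an effectively definable, hence semialgebraic, function of the biases.
\end{remark}

\section{Undecidability}\label{sec:undecidable}

For a probabilistic finite automaton with rational probabilities, let $a(u)$ be the probability of accepting a word $u$.
The \emph{value} of the automaton is $\sup_ua(u)$.
Gimbert and Oualhadj~\cite{GO10} proved that it is undecidable whether the value is $1$.
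Undecidability in the presence of ordinary and measure quantifiers was obtained in~\cite{MSM18}, also by a reduction from probabilistic automata.
The next construction covers category quantifiers too.

\begin{lemma}\label{lem:value}
From a probabilistic finite automaton one can compute an MSO formula $\varphi(X,Y)$ with the following properties.
\begin{itemize}
\item If the value is $1$, then for comeagre many $X$ it holds for almost all $Y$.
\item If the value is less than $1$, then for every $X$ it fails for almost all $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the nodes in $\{\dL\dL,\dL\dR\}^*$ \emph{sites}.
They form a binary tree, in which a site of depth $2m$ has \emph{level} $m$.
The subtrees at the nodes $v\dR$, for sites $v$, are pairwise disjoint and contain no site.

For a site $v$, read the bits of $X$ along $v\dR,v\dR\dR,\dots$ in blocks of a fixed length.
Some blocks encode the letters of the automaton, and the others, of which there is at least one, are end markers.
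Let $u_v$ be the word before the first marker, or the empty word if there is no marker.
Run the automaton on $u_v$, using $Y$ as the source of randomness.
The random choice for a block starting at $w$ is made by rejection sampling from the bits of $Y$ along $w\dL,w\dL\dL,\dots$.
If a sampling never ends, which has probability $0$, the run rejects.

The site $v$ is \emph{closed} if this run accepts and $v\in Y$, and \emph{open} otherwise.
This condition is MSO-definable.
For fixed $X$, the sites are open independently, with probabilities $1-a(u_v)/2$.
Let $\varphi$ say that no site starts an infinite descending path of open sites.

Let $\theta_n(p)$ be the probability that the root of a binary tree starts an open path of $n$ nodes when nodes are open independently with probability $p$.
Then $\theta_0=1$ and $\theta_{n+1}=p(2\theta_n-\theta_n^2)$.
So $\theta_n$ is a polynomial in $p$, and $\theta_n(p)$ tends to $2-1/p$ for $p\geq\frac12$.

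If the value is less than $1$, then for every $X$ all sites are open with probability at least some $p>\frac12$.
Each site starts an infinite open path with probability at least $2-1/p>0$.
These events are independent for pairwise incomparable sites, of which we can choose infinitely many.
So $\varphi$ fails almost surely.

Suppose that the value is $1$.
Fix a site $v$ and a rational $\eta>0$.
Let $D_{v,\eta}$ be the family of sets $X$ for which $v$ starts an infinite open path with probability less than $\eta$.
We show that $D_{v,\eta}$ has dense interior.
Given finitely many bits of $X$, choose a level $m$ that is deeper than $v$ and than all these bits.
Since $\theta_n(\frac12)\to0$ and $\theta_n$ is continuous, there are $n$ and a word $u$ with
\[
2^m\,\theta_n\big(1-a(u)/2\big)<\eta.
\]
By fixing finitely many further bits, write $u$ at all sites of levels $m,\dots,m+n-1$.
An infinite open path from $v$ must cross these levels, so every $X$ with these bits belongs to $D_{v,\eta}$.
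The intersection of all $D_{v,\eta}$ is therefore comeagre, and for $X$ in it $\varphi$ holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefixes}]
In the first case all the formulae are admissible, and Theorem~\ref{thm:main} applies.

For the second case, take $\varphi$ from Lemma~\ref{lem:value}.
For $\mathsf Q\in\{\exists,\Ecat\}$ and $\mathsf Q'\in\{\Epos,\Aone\}$, the sentence $\mathsf QX.\,\mathsf Q'Y.\,\varphi$ holds exactly when the value is $1$.
Negating these sentences covers $\mathsf Q\in\{\forall,\Acat\}$.
The other quantifiers of the prefix can bind unused variables.
Regarded as a formula with an unused free variable, a sentence defines a set of measure $1$ if it is true, and of measure $0$ otherwise.
\end{proof}

\begin{remark}\upshape
The inner quantifiers cannot be made quantitative either.
Let $\chi(X,Y)$ say that the run on $u_\eps$ described above accepts.
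The sets $X$ for which $\chi$ has probability greater than $\frac12$ have positive measure exactly when $a(u)>\frac12$ for some $u$.
This question is undecidable~\cite{Paz71,GO10}.
\end{remark}

\section{Stochastic branching processes}\label{sec:branching}

A branching process generates a labelled ranked tree from the root downwards.
Each node carries one of finitely many states, which determines a rational distribution on the label of the node and the states of its children.
On such a tree, the quantifiers refer to the coin-flipping measure and the product topology on its sets of nodes.

\begin{proof}[Proof of Corollary~\ref{cor:branching}]
In~\cite[Section~13]{NPS23}, a Borel map $F$ from $\Tr_{\{0,1\}}$ to ranked trees is constructed that sends $\prob$ to the measure of the process.
The nodes of $F(t)$ are represented by nodes of $t$: the root by $\eps$, and the $i$-th child of the node represented by $v$ by $v\dR^i\dL$.
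The transition used at $v$ is determined by the current state and by effectively regular properties of $t.v\dL$.
Hence the set $D$ of representing nodes, the child relations, and the labels are effectively MSO-definable in $t$.

Substitute these definitions into the given sentence, and read every set variable through its intersection with $D$.
A family $A$ of subsets of $D$ is null, or meagre, exactly when $\{Y\mid Y\cap D\in A\}$ is.
So all quantifiers keep their meaning, and the new formula defines $F^{-1}(L)$, where $L$ is the set of trees satisfying the sentence.
Its only additional parameter is the free variable $t$, so it is admissible.
By Theorem~\ref{thm:main}, $F^{-1}(L)$ is measurable and has a computable algebraic measure.
Since $F$ is a Borel map between Polish spaces, $L$ is measurable for the completed image measure, and has the same measure.
\end{proof}

\section{Conclusions}

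The probability of a property of infinite trees remains algebraic and computable when the property itself refers to random and generic sets, provided that the parameters of measure quantifiers are random or finite.
For every quantifier prefix, we have determined whether the probability is computable.

We leave two questions open.
The category quantifier can be eliminated exactly, whereas our proof computes the effect of a measure quantifier without eliminating it.
We do not know whether every admissible formula agrees almost surely with an MSO formula.
Also, Theorem~\ref{thm:prefixes} rules out only the algorithmic half of Theorem~\ref{thm:main} for arbitrary formulae.
We do not know whether a formula that is not admissible can define a set of transcendental measure.

\end{document}
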